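\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\pa}{\partial}

\begin{document}
\title{Local Existence for the Asymptotically Flat Einstein--Euler System,
One Scale at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local existence and uniqueness theorem of Brauer
and Karp for the Einstein--Euler system in weighted Sobolev spaces of
fractional order. The equations are solved separately for each dyadic piece of
the data, in an ordinary Sobolev space, and the solutions are joined by finite
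speed of propagation. No weighted energy estimate is needed. The metric and the
Makino variable are obtained in exactly the spaces of the original statement,
for the whole range of the parameters. The weight stated there for the velocity
is false, as an explicit example shows. We prove that it holds once the time
integral of the gravitational acceleration is subtracted from the velocity.
\end{abstract}

\section{Introduction}

A self-gravitating perfect fluid is described by a Lorentzian metric $g$, an
energy density $\epsilon\ge0$ and a four-velocity $u$, subject to
\begin{equation}\label{EE}
\begin{gathered}
R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}=8\pi T_{\alpha\beta},\qquad
\nabla_\alpha T^{\alpha\beta}=0,\qquad g_{\alpha\beta}u^\alpha u^\beta=-1,\\
T^{\alpha\beta}=(\epsilon+p)u^\alpha u^\beta+pg^{\alpha\beta},\qquad
p=K\epsilon^\gamma\quad(K>0,\ \gamma>1).
\end{gathered}
\end{equation}
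We work on $[0,T]\times\R^3$. Greek indices run from $0$ to $3$ and Latin
indices from $1$ to $3$. We write $\eta$ for the Minkowski metric,
$e_0=(1,0,0,0)$, and $\pa$ for the collection of all four first derivatives.
Since the density may vanish, we use Makino's variable $w$ \cite{Mak}, given by
\[
\epsilon=w^\ell,\qquad \ell=\frac2{\gamma-1}.
\]
The function $w\mapsto w^\ell$ has limited smoothness, and $g-\eta$ decays too
slowly to be square integrable. This is why one wants a theory in weighted
spaces $H_{s,\delta}$ of fractional order.

Smooth solutions were constructed by Rendall \cite{Ren}. Weighted spaces of
integer order were used by Christodoulou and O'Murchadha \cite{CO} in vacuum and
by Oliynyk \cite{Oli} for fluids. The fractional theorem is due to Brauer and
Karp \cite[Theorem 3.5]{BK}. Their proof rebuilds the theory of symmetric
hyperbolic systems inside $H_{s,\delta}$: a calculus of products and
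compositions, an adapted inner product, commutator estimates, an iteration, weak
convergence and continuity in the norm. The later papers \cite{Karp,BK14,BK18}
also rest on weighted energy estimates. In \cite{BK14} the metric is allowed one
derivative less; that variant is not considered here.

Our proof stays in unweighted spaces. The $H_{s,\delta}$ norm is a weighted sum
over the annuli $|x|\sim\lambda=2^j$ of the norms
$\|f(\lambda\,\cdot)\|_{H^s}$. In these norms the standard theory holds
uniformly in $\lambda\ge1$, because the change of scale only slows the
propagation. So we solve one problem for each annulus, all on the same time
interval, and add up the estimates. The faster decay of the fluid needs one
further observation: the time integral of a solution of a wave equation
satisfies an elliptic equation, and so gains a derivative.

One assertion of \cite[Theorem 3.5]{BK} has to be corrected. It gives the
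velocity the weight $\delta+2$, which means decay faster than $|x|^{-2}$. But
distant matter falls towards a star with acceleration of order $|x|^{-2}$, and
Proposition \ref{counter} turns this into a counterexample. The Christoffel
symbols that cause the fall are absent from the last row of the matrix $B$ in
\cite[\S5.8]{BK}. Theorem \ref{main} below proves all the other assertions as
stated, and proves this one with the missing term restored. The construction of
solutions of the constraints \cite[Theorems 3.2 and 3.4]{BK} supplies the
hypothesis of the existence theorem. We neither use nor reprove it, since our
argument applies to all admissible data in the relevant spaces.

Several ingredients are borrowed. The symmetric form of the Euler equations is
that of \cite{BK}, as is the use of Kateb's estimate \cite{Kat} for $|w|^\ell$.
Rescaling of annuli is a standard device for elliptic estimates
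\cite{Bar,Max}. Patching local solutions goes back to Choquet-Bruhat \cite{CB};
for a recent use of cut-off data with slow decay see \cite{LM}. The fixed point
argument of Lemma \ref{exist} is Kato's \cite{Kato}. The gain of a derivative is
an instance of the familiar ellipticity of the wave operator off the light cone.

Section \ref{sec:eq} sets up the equations and Section \ref{sec:res} states the
results. The main theorem is proved in Section \ref{sec:proof}, and Section
\ref{sec:ex} contains the counterexample. The four facts about ordinary Sobolev
spaces that we quote are stated in the Appendix as (A1)--(A4).

\section{The Evolution Equations and Their Initial Data}\label{sec:eq}

\subsection{The equations of the fluid}

Put $P_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$,
$\Pi_{\alpha\beta}=g_{\alpha\beta}+2u_\alpha u_\beta$,
$\sigma=\sqrt{\gamma K}\,w$ and $\kappa=\ell\sqrt{\gamma K}/(1+Kw^2)$. The Euler
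equations are taken in the form\footnote{In \cite{BK} the factor $\ell$ in
$\kappa$ is misprinted as $1/\ell$; compare \cite{BK14}. Theorem \ref{main} and
its proof hold for either value.}
\begin{equation}\label{euler}
\begin{aligned}
\kappa^2u^\nu\pa_\nu w+\kappa\sigma P^\nu{}_\beta\nabla_\nu u^\beta&=0,\\
\kappa\sigma P^\nu{}_\alpha\pa_\nu w+\Pi_{\alpha\beta}u^\nu\nabla_\nu u^\beta&=0.
\end{aligned}
\end{equation}
In terms of $v=(w,u-e_0)$ and the Christoffel symbols $\Gamma$, this reads
\begin{equation}\label{euler2}
\hat A^\nu\pa_\nu v=-\hat A^\nu\begin{pmatrix}0\\ \Gamma^\beta_{\nu\mu}u^\mu\end{pmatrix},
\qquad
\hat A^\nu=\begin{pmatrix}\kappa^2u^\nu&\kappa\sigma P^\nu{}_\beta\\
\kappa\sigma P^\nu{}_\alpha&u^\nu\Pi_{\alpha\beta}\end{pmatrix}.
\end{equation}
The matrices $\hat A^\nu$ are symmetric and smooth in $(g,v)$. Every entry of a
spatial matrix $\hat A^a$ contains a factor $u^a$ or $w$.

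The matrix $\hat A^0$ is positive definite when $g=-dt^2+h$ with $h$ Riemannian,
$u$ is a future unit vector and $\sigma^2\le1$. Indeed, then $0\le P\le\Pi$ and
$\Pi>0$. The Cauchy--Schwarz inequality for $P$ gives
$|P^0{}_\beta\xi^\beta|^2\le((u^0)^2-1)\Pi(\xi,\xi)$. Hence the quadratic form
of $\hat A^0$ at $(\xi_*,\xi)$ is at least
\[
\Bigl(u^0-\sqrt{(u^0)^2-1}\Bigr)\bigl(\kappa^2\xi_*^2+\Pi(\xi,\xi)\bigr).
\]

\subsection{The equations of the gravitational field}

Let $H^\alpha=g^{\mu\nu}\Gamma^\alpha_{\mu\nu}$. The Ricci tensor satisfies
\[
2R_{\alpha\beta}=-g^{\mu\nu}\pa_\mu\pa_\nu g_{\alpha\beta}+Q_{\alpha\beta}
+\nabla_\alpha H_\beta+\nabla_\beta H_\alpha,
\]
where $Q$ is quadratic in $\pa g$ with coefficients smooth in $g$. In the
harmonic gauge $H=0$ one obtains the reduced Einstein equations
\begin{equation}\label{wave}
g^{\mu\nu}\pa_\mu\pa_\nu g_{\alpha\beta}=N_{\alpha\beta}:=Q_{\alpha\beta}
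-8\pi|w|^\ell\bigl((1-Kw^2)g_{\alpha\beta}+2(1+Kw^2)u_\alpha u_\beta\bigr).
\end{equation}
With $\omega_\mu=\pa_\mu g$ they become
\begin{equation}\label{wave1}
\begin{gathered}
\pa_tg=\omega_0,\qquad g^{ab}\pa_t\omega_a-g^{ab}\pa_a\omega_0=0,\\
-g^{00}\pa_t\omega_0-2g^{0a}\pa_a\omega_0-g^{ab}\pa_a\omega_b=-N.
\end{gathered}
\end{equation}
Conversely, if $(g^{ab})$ is invertible, then \eqref{wave1} gives
$\pa_t(\omega_a-\pa_ag)=0$. So \eqref{wave1} implies \eqref{wave} provided that
$\omega_a=\pa_ag$ initially.

Together, \eqref{euler2} and \eqref{wave1} form a system for
$U=(g-\eta,\omega,v)$:
\begin{equation}\label{sys}
A^\mu(U)\pa_\mu U=F(U),\qquad F(U)=F_1(U)+|w|^\ell F_2(U),\qquad F_1(0)=0.
\end{equation}
Here $A^\mu,F_1,F_2$ are smooth wherever $g$ is invertible. The $A^\mu$ are
symmetric, and block diagonal with respect to $(g-\eta,\omega,v)$. Let $\cO$ be
the open set of values of $U$ for which $g$ is invertible and $A^0(U)>0$. It
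contains $0$. On $\cO$ we have $g^{00}<0$, $(g^{ab})>0$, $u^0>0$ and $\Pi>0$.

\subsection{The initial data}

We call $(h,k,w_0,\bar u)$ \emph{admissible} if $h$ is a Riemannian metric on
$\R^3$, $k$ is a symmetric $2$-tensor, $\bar u$ is a vector field, $w_0\ge0$ and
$\gamma Kw_0^2\le1$. The last inequality is the causality condition. At $t=0$ we
prescribe
\begin{equation}\label{data}
\begin{gathered}
g=-dt^2+h,\qquad w=w_0,\qquad u^a=\bar u^a,\qquad u^0=\sqrt{1+h(\bar u,\bar u)},\\
\pa_tg_{ab}=-2k_{ab},\qquad \pa_tg_{00}=2h^{ab}k_{ab},\qquad
\pa_tg_{0a}=h^{bc}\bigl(\pa_bh_{ca}-\tfrac12\pa_ah_{bc}\bigr).
\end{gathered}
\end{equation}
The last two formulas, which are left implicit in \cite{BK}, express $H=0$ at
$t=0$. By the positivity shown above, $U(0)$ takes its values in $\cO$.

\section{Function Spaces and the Principal Results}\label{sec:res}

For $\lambda\ge1$ and $m\ge0$ let
$\|f\|_{m,\lambda}=\|f(\lambda\,\cdot)\|_{H^m}$. On the Fourier side one sees
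that
\begin{equation}\label{deriv}
\|f\|_{m+1,\lambda}^2=\|f\|_{m,\lambda}^2+\lambda^2\sum_a\|\pa_af\|_{m,\lambda}^2 .
\end{equation}
Thus a spatial derivative gains a factor $\lambda^{-1}$.

Let $S_0=\{|x|\le4\}$ and $S_j=\{2^{j-3}\le|x|\le2^{j+2}\}$ for $j\ge1$. Fix
smooth functions $0\le\psi_j\le1$ with $\psi_j=1$ on $S_j$ and
$|\pa_x^\alpha\psi_j|\le C_\alpha2^{-j|\alpha|}$. We take $\psi_0$ supported in
$\{|x|\le8\}$, and $\psi_j$ supported in $\{2^{j-4}\le|x|\le2^{j+3}\}$ for
$j\ge1$.

\begin{defn}[The weighted spaces \cite{Tri,BK}]
The space $H_{m,\delta}$ is defined by the norm
\[
\|f\|_{H_{m,\delta}}^2=\sum_{j\ge0}2^{(2\delta+3)j}\|\psi_jf\|_{m,2^j}^2 .
\]
We write $f\in X_{m,\delta}$ if $f\in C([0,T],H_{m,\delta})$ and
$\pa_tf\in C([0,T],H_{m-1,\delta+1})$.
\end{defn}

The class $X_{m,\delta}$ is written
$C([0,T],H_{m,\delta})\cap C^1([0,T],H_{m-1,\delta+1})$ in \cite{BK}. A
\emph{classical solution} is one with $g$ nondegenerate and of class $C^2$, and
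$(w,u)$ of class $C^1$.

\begin{thm}[Solution of the evolution equations]\label{main}
Let $\frac72<s<\frac2{\gamma-1}+\frac32$ and $\delta\ge-\frac32$. Let the data
be admissible, with
\[
h-I\in H_{s,\delta},\qquad k\in H_{s-1,\delta+1},\qquad
(w_0,\bar u)\in H_{s-1,\delta+2}.
\]
Then there is $T>0$ such that \eqref{euler}, \eqref{wave}, \eqref{data} has a
unique classical solution on $[0,T]\times\R^3$. Besides the parameters, $T$
depends only on an upper bound for these norms and a positive lower bound for
$h$. The solution satisfies
\begin{equation}\label{concl}
g-\eta\in X_{s,\delta},\qquad w\in X_{s-1,\delta+2},\qquad
u-e_0+q\in X_{s-1,\delta+2},
\end{equation}
where
\begin{equation}\label{q}
q^\alpha=\int_0^t\frac{\Gamma^\alpha_{\mu\nu}u^\mu u^\nu}{u^0}\,dt'
\quad\text{belongs to }C^1([0,T],H_{s-1,\delta+1}).
\end{equation}
In particular,
$u-e_0\in C([0,T],H_{s-1,\delta+1})\cap C^1([0,T],H_{s-2,\delta+1})$.
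\end{thm}

\begin{cor}[Solution of the Einstein--Euler system]\label{cor}
In Theorem \ref{main} we have $w\ge0$, $g(u,u)=-1$ and
$\nabla_\alpha T^{\alpha\beta}=0$. If the data satisfy the constraint equations,
then $H=0$ and the solution satisfies \eqref{EE}.
\end{cor}

Theorem 3.5 of \cite{BK} asserts \eqref{concl} without the term $q$, for
$-\frac32<\delta<-\frac12$ and for admissible data that come from the conformal
method. That term cannot be dropped.

\begin{prop}[The velocity decays no faster than gravity]\label{counter}
There are smooth solutions of the constraints, of the form constructed in
\cite[Theorem 3.4]{BK}, which satisfy the hypotheses of Theorem \ref{main} for
all $s$ in its range and all $-\frac32<\delta<-\frac12$, and for which
\[
u^a(t,x)=-\mathfrak m\,t\,\frac{x^a}{|x|^3}+o(|x|^{-2})\quad\text{as }|x|\to\infty,
\qquad\mathfrak m>0.
\]
For every $\delta'\ge\frac12$, and so for $\delta'=\delta+2$, neither
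$(\pa_tu^a(0))_a$ nor $(u^a(t))_a$ with $0<t\le T$ belongs to $H_{0,\delta'}$.
\end{prop}

\section{Local Existence}\label{sec:proof}

\subsection{Strategy}

Put $r=s-1$, so that $\frac52<r<\ell+\frac12$. We proceed in three stages.
\begin{enumerate}
\item We solve \eqref{sys} in $H^r$, for a time that does not depend on the
scale $\lambda$ used in the norm.
\item We show that if the data $g-\eta$, $\pa g$ and $v$ have sizes $1$,
$\lambda^{-1}$ and $\lambda^{-2}$, then these sizes persist, apart from the
term $q$.
\item We apply this with $\lambda=2^j$ to the data cut off by $\psi_j$, and join
the solutions.
\end{enumerate}
Until \S\ref{sec:sum} we fix $\lambda\ge1$ and write $\|\cdot\|_m$ for
$\|\cdot\|_{m,\lambda}$. \emph{No constant depends on $\lambda$.} The facts
(A1)--(A4) hold in these norms with the constants of the case $\lambda=1$. For
(A1)--(A3) this is because dilation commutes with pointwise operations. In (A4),
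dilation of $x$ replaces $A^a$ by $\lambda^{-1}A^a$, which only decreases the
bounds on the coefficients.

\subsection{Existence on one scale and the domain of dependence}

\begin{lem}[Existence]\label{exist}
Let $\cK\subset\cO$ be compact with $0\in\cK$, let $\cK'\subset\cO$ be a compact
neighborhood of $\cK$, and let $M\ge1$. There are $T\in(0,1]$, $R$ and $L$ with
the following property. If $U_0$ has values in $\cK$ and $\|U_0\|_r\le M$, then
\eqref{sys} has a solution $U\in C([0,T],H^r)\cap C^1([0,T],H^{r-1})$ with
$U(0)=U_0$, with values in $\cK'$, and with $\|U\|_r\le R$,
$\|\pa_tU\|_{r-1}\le L$.
\end{lem}

\begin{proof}
Choose $c\ge1$ with $c^{-1}\le A^0\le c$ on $\cK'$, and put $R=2cM$. Let
$\mathcal B$ be the set of $V\in C([0,T],L^2)$ such that
\[
V(0)=U_0,\qquad\|V(t)\|_r\le R,\qquad\|V(t)-V(t')\|_{r-1}\le L|t-t'|.
\]
This set contains the constant function $U_0$, and it is closed in
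$C([0,T],L^2)$ by Fatou's lemma. If $LT$ is small, every $V\in\mathcal B$ has
values in $\cK'$ by (A1). Then $\|F(V)\|_r\le C(R)$ by (A2) and (A3). Moreover
$F(V)$ is continuous in $L^2$, hence weakly continuous in $H^r$ and continuous
in $H^{r-1}$. So (A4) gives a solution $Z\in C([0,T],H^r)$ of
\[
A^\mu(V)\pa_\mu Z=F(V),\qquad Z(0)=U_0,
\]
and $\|Z\|_r\le ce^{CT}(M+CT)$ with $C=C(R,L)$. As long as $\|Z\|_r\le R$, the
equation bounds $\|\pa_tZ\|_{r-1}$ by a constant that does not depend on $L$.
Take $L$ to be this constant, and then take $T$ small. Then $V\mapsto Z$ maps
$\mathcal B$ into itself.

If $V'\mapsto Z'$, then
\[
A^\mu(V)\pa_\mu(Z-Z')=F(V)-F(V')-\bigl(A^\mu(V)-A^\mu(V')\bigr)\pa_\mu Z'.
\]
The right side is bounded pointwise by $C|V-V'|$, because $F$ is $C^1$ and
$\pa Z'$ is bounded. By (A4) with $m=0$ we get
$\sup_t\|Z-Z'\|_0\le CT\sup_t\|V-V'\|_0$. For small $T$ the map is a
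contraction. Its fixed point is in $C([0,T],H^r)$, like every $Z$, and the
equation shows that its time derivative is in $C([0,T],H^{r-1})$.
\end{proof}

\begin{lem}[Domain of dependence]\label{cone}
For each compact $\cK'\subset\cO$ there is $c_*>0$ with the following property.
Let $U,U'$ be $C^1$ solutions of \eqref{sys} on $[0,t_0]\times\R^3$, and let $U$
have values in $\cK'$. If $U=U'$ at $t=0$ on $\{|x-x_0|\le c_*t_0\}$, then
$U(t_0,x_0)=U'(t_0,x_0)$.
\end{lem}

\begin{proof}
Choose $c_*$ so that $c_*A^0+\xi_aA^a\ge0$ on $\cK'$ for all unit vectors $\xi$.
On the compact cone $|x-x_0|\le c_*(t_0-t)$, the difference $W=U-U'$ satisfies
$|A^\mu(U)\pa_\mu W|\le C|W|$. By symmetry,
$\pa_\mu(W^TA^\mu(U)W)\le C\,W^TA^0(U)W$ there. Integrate over the part of the
cone below time $t$. The flux through the side is nonnegative, so Gronwall's
inequality gives $W=0$ in the cone.
\end{proof}

\subsection{The estimates on one scale}

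For a solution with values in $\cO$, define $q$ by \eqref{q} and put
\[
y=v+(0,q)=(w,\ u-e_0+q).
\]

\begin{prop}[Sizes of the components]\label{scale}
For each $M\ge1$ there are $T,C,D_*>0$ and a compact set $\cK'\subset\cO$ with
the following property. Let the data be admissible, with $h\ge M^{-1}I$ and
\[
D:=\|h-I\|_{r+1}+\lambda\|k\|_r+\lambda^2\|(w_0,\bar u)\|_r\le M.
\]
Then \eqref{euler}, \eqref{wave}, \eqref{data} has a classical solution with
$U\in C([0,T],H^r)\cap C^1([0,T],H^{r-1})$, with values in $\cK'$, and
\begin{equation}\label{est1}
\|g-\eta\|_{r+1}+\lambda\|(\pa g,v,\pa_tq)\|_r\le CD .
\end{equation}
If $D\le D_*$, then also
\begin{equation}\label{est2}
\lambda^2\|y\|_r+\lambda^3\|\pa_ty\|_{r-1}\le CD .
\end{equation}
\end{prop}

\begin{proof}
We write $f=O_n$ if $\|f\|_r\le CD\lambda^{-n}$ for all $t\in[0,T]$. Since
$D\le M$, a product of two $O_1$ terms is $O_2$. Integration in time preserves
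$O_n$.

\medskip\noindent\textbf{Step 1.} \emph{Existence and \eqref{est1}.}
By \eqref{data}, \eqref{deriv} and (A2), we have $\pa g(0)=O_1$ and $v(0)=O_2$.
The values of $U(0)$ lie in a compact subset of $\cO$ that depends only on $M$.
Lemma \ref{exist} gives a solution. It is classical, because $U\in C^1$ and
$\omega=\pa g$. From now on, multiplication by a smooth function of $U$ is
bounded in $\|\cdot\|_r$ and $\|\cdot\|_{r-1}$, by (A2).

The pair $Y=(\omega,v)$ satisfies the last two blocks of \eqref{sys}. Each term
on their right side contains a factor $\omega$ or $|w|^\ell$, so by (A3) the
right side has norm at most $C\|Y\|_r$. Now (A4) and Gronwall's inequality give
$Y=O_1$. Hence also $N=O_1$ and $\pa_tq=O_1$. Integrating $\pa_tg=O_1$ gives
$\|g-\eta\|_r\le CD$, and \eqref{deriv} completes the proof of \eqref{est1}.

\medskip\noindent\textbf{Step 2.} \emph{The integral $G=\int_0^t\pa g\,dt'$
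satisfies $G=O_1$ and $\pa G=O_1$.}
Step 1 covers $G$, $\pa_tG=\pa g$ and
$\pa_a\int_0^t\pa_tg\,dt'=\pa_ag(t)-\pa_ag(0)$. It remains to show that
\begin{equation}\label{gain}
\pa_a\pa_b\int_0^t(g-\eta)\,dt'=O_1 .
\end{equation}
For $m=r-1$ and $m=r$, the operator $1-\lambda^2\Delta$ is an isometry of
$H^{m+2}$ onto $H^m$ in our norms. The operator
\[
E(t)=1-\lambda^2g^{ab}(t,\cdot)\pa_a\pa_b
\]
differs from it by an operator of norm at most $CD$. Choose $D_*$ so that
$CD_*\le\frac12$, and assume $D\le D_*$. The Neumann series then gives an
inverse of norm at most $2$, the same for both values of $m$. Since $\pa_tg$ is
continuous and bounded in $H^r$, the family $E(t)$ is $C^1$ in operator norm,
and its derivative $\dot E$ has norm at most $C$.

The wave equation \eqref{wave} can be written as
$E(g-\eta)=\lambda^2(\pa_tf_1+f_2)$, where
\begin{align*}
f_1&=g^{00}\pa_tg+2g^{0a}\pa_ag=O_1,\\
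f_2&=\lambda^{-2}(g-\eta)-N-(\pa_tg^{00})\pa_tg-2(\pa_tg^{0a})\pa_ag=O_1 .
\end{align*}
Here $f_1\in C^1([0,T],H^{r-1})$. Apply $E^{-1}$, with $m=r-1$, and integrate by
parts in time:
\[
\int_0^t(g-\eta)\,dt'=\lambda^2\bigl[E^{-1}f_1\bigr]_0^t
+\lambda^2\int_0^tE^{-1}\bigl(f_2+\dot EE^{-1}f_1\bigr)dt'.
\]
By the case $m=r$, the right side lies in $H^{r+2}$ with norm at most
$CD\lambda$. Two spatial derivatives gain $\lambda^{-2}$, which proves
\eqref{gain}.

\medskip\noindent\textbf{Step 3.} \emph{The bound for $y$.}
Write $(\Gamma^\alpha_{00})_\alpha=J(g)\pa g$, where $J(g)$ is a matrix
depending smoothly on $g$, and put $\tilde q=J(g)G$. Steps 1 and 2 give
\[
\pa_a\tilde q=O_1,\qquad\pa_t\tilde q^\alpha=\Gamma^\alpha_{00}+O_2 .
\]
Since $\Gamma=O_1$ and $v=O_1$, we also have
\begin{equation}\label{approx}
\Gamma^\alpha_{0\mu}u^\mu=\Gamma^\alpha_{00}+O_2,\qquad
\pa_tq^\alpha=\Gamma^\alpha_{00}+O_2 .
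\end{equation}
In particular $q-\tilde q=O_2$. By \eqref{euler2}, the function
$\tilde y=v+(0,\tilde q)$ satisfies
\[
\hat A^\nu\pa_\nu\tilde y=\hat A^\nu
\begin{pmatrix}0\\ \pa_\nu\tilde q^\beta-\Gamma^\beta_{\nu\mu}u^\mu\end{pmatrix}.
\]
The term with $\nu=0$ on the right is $O_2$, because $\Gamma^\beta_{00}$
cancels. The terms with $\nu=a$ are $O_2$, because both $\hat A^a$ and the
vector are $O_1$. Since $\tilde y(0)=v(0)=O_2$, (A4) gives $\tilde y=O_2$.
Hence $y=O_2$, and in particular $w=O_2$.

\medskip\noindent\textbf{Step 4.} \emph{The bound for $\pa_ty$.}
By \eqref{euler} and the definition of $q$,
\begin{align*}
u^0\pa_tw&=-u^a\pa_aw-\kappa^{-1}\sigma P^\nu{}_\beta\nabla_\nu u^\beta,\\
u^0\pa_t(u+q)^\beta&=-u^a\pa_au^\beta
-\kappa\sigma(\Pi^{-1})^{\beta\alpha}P^\nu{}_\alpha\pa_\nu w .
\end{align*}
Up to smooth functions of $U$, each term on the right is of the form
$u^a\pa_av$, $w\,\pa v$ or $w\,\pa g$. We have
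$\|\pa_av\|_{r-1}\le CD\lambda^{-2}$ by \eqref{deriv}, and
$\|\pa_tv\|_{r-1}\le CD\lambda^{-1}$ by \eqref{euler2}. Since $u^a=O_1$,
$\pa g=O_1$ and $w=O_2$, each term has $\|\cdot\|_{r-1}$ norm at most
$CD\lambda^{-3}$.
\end{proof}

\subsection{Summation over the scales}\label{sec:sum}

Let $\Omega_0=\{|x|<2\}$ and $\Omega_j=\{2^{j-2}<|x|<2^{j+1}\}$ for $j\ge1$.
These sets cover $\R^3$, and the closed ball of radius $\frac14$ about any point
of $\Omega_j$ lies in $S_j$. Fix a partition of unity $\{\theta_j\}$ with
$\operatorname{supp}\theta_j\subset\Omega_j$ and
$|\pa_x^\alpha\theta_j|\le C_\alpha2^{-j|\alpha|}$.

\begin{lem}[Summation]\label{sum}
If $f_i\in C([0,T],H^m)$ and
$\sum_i2^{(2\delta'+3)i}\sup_t\|f_i\|_{m,2^i}^2<\infty$, then
$f=\sum_i\theta_if_i$ belongs to $C([0,T],H_{m,\delta'})$.
\end{lem}

\begin{proof}
We have $\psi_j\theta_i=0$ unless $|i-j|\le4$. For such $i$ and $j$, the
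functions $(\psi_j\theta_i)(2^j\cdot)$ are bounded in every $C^n$, and the norms
$\|\cdot\|_{m,2^i}$ and $\|\cdot\|_{m,2^j}$ are equivalent, uniformly in $i$ and
$j$. Hence
\[
\|f\|_{H_{m,\delta'}}^2\le C\sum_i2^{(2\delta'+3)i}\|f_i\|_{m,2^i}^2 .
\]
Applied to single terms and to tails, this shows that $\sum\theta_if_i$ is a
uniformly convergent series of continuous functions with values in
$H_{m,\delta'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $j$ consider the data
\[
\bigl(I+\psi_j(h-I),\ \psi_jk,\ \psi_jw_0,\ \psi_j\bar u\bigr).
\]
They are admissible, since $0\le\psi_j\le1$. Let $D_j$ be their size in
Proposition \ref{scale}, with $\lambda=2^j$. The hypothesis on the weighted
norms says exactly that
\begin{equation}\label{Dj}
\sum_j2^{(2\delta+3)j}D_j^2<\infty .
\end{equation}
Since $2\delta+3\ge0$, we have $D_j\to0$, and so $h\to I$ at infinity. Choose
$M\ge1$ with $D_j\le M$ for all $j$ and $h\ge M^{-1}I$. The cut-off metrics then
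have the same lower bound. Proposition \ref{scale} gives solutions $U_j$ on a
common interval $[0,T]$, with values in a common compact set $\cK'$. Decrease $T$
so that $c_*T\le\frac14$.

On $S_j$ the initial value $U_j(0)$ is the one given by \eqref{data} for the
original data. By Lemma \ref{cone}, $U_i=U_j$ on
$[0,T]\times(\Omega_i\cap\Omega_j)$. Therefore $U=\sum\theta_jU_j$ equals $U_j$
on $[0,T]\times\Omega_j$, and it is a classical solution with the required data.
It has values in $\cK'$, so Lemma \ref{cone} shows that it is the only one.

Each of $g-\eta$, $\pa_tg$, $\pa_tq$, $y$ and $\pa_ty$ agrees on $\Omega_j$ with
the same quantity formed from $U_j$. Apply Lemma \ref{sum} with \eqref{Dj}. The
estimate \eqref{est1} gives
\[
g-\eta\in C([0,T],H_{s,\delta}),\qquad
\pa_tg,\ \pa_tq\in C([0,T],H_{s-1,\delta+1}).
\]
The estimate \eqref{est2} applies to all but finitely many $j$. The remaining
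terms are finite, because $y_j\in C([0,T],H^r)\cap C^1([0,T],H^{r-1})$ for every
$j$. Hence
\[
y\in C([0,T],H_{s-1,\delta+2}),\qquad\pa_ty\in C([0,T],H_{s-2,\delta+3}).
\]
This proves \eqref{concl} and \eqref{q}.
\end{proof}

\subsection{Return to the Einstein--Euler system}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $u$ is bounded and $C^1$, and $u^0$ is bounded below by a positive
constant, every point lies on a flow line of $u$ that starts at $t=0$. Along a
flow line, the first equation of \eqref{euler} is linear and homogeneous in $w$,
so $w\ge0$. For $\zeta=g(u,u)+1$, contracting the second equation with
$u^\alpha$ gives
\[
(\zeta-\tfrac12)\,u^\nu\pa_\nu\zeta+\kappa\sigma(u^\nu\pa_\nu w)\,\zeta=0 .
\]
As $\zeta=0$ initially, $\zeta\equiv0$, and so $u_\beta\nabla_\nu u^\beta=0$.
Multiply the two equations of \eqref{euler} by $\ell w^{\ell-1}\kappa^{-2}$ and
$\epsilon+p$ respectively. The results are
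\[
u^\nu\pa_\nu\epsilon+(\epsilon+p)\nabla_\nu u^\nu=0,\qquad
(\epsilon+p)u^\nu\nabla_\nu u_\alpha+P^\nu{}_\alpha\pa_\nu p=0,
\]
that is, $\nabla_\alpha T^{\alpha\beta}=0$.

The rest is the classical argument of \cite{CB}. By \eqref{wave},
\[
R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}-8\pi T_{\alpha\beta}
=\tfrac12\bigl(\nabla_\alpha H_\beta+\nabla_\beta H_\alpha
-g_{\alpha\beta}\nabla^\mu H_\mu\bigr).
\]
At $t=0$ we have $H=0$, so the $0\beta$ component of the right side is
$\frac12\pa_tH_\beta$. The constraints say that this vanishes. Taking the
divergence gives $\nabla^\mu\nabla_\mu H_\beta+R_\beta{}^\mu H_\mu=0$. This is
legitimate because $g\in C^2\cap H^3_{\rm loc}$ in spacetime: $\pa_t^3g$ is
controlled by \eqref{wave}, and the other third derivatives by the regularity of
the $U_j$. Thus $H\in C^1\cap H^2_{\rm loc}$ solves a linear homogeneous wave
system with $C^2$ principal coefficients, continuous lower order coefficients
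and zero data. The energy estimate in cones gives $H=0$.
\end{proof}

\section{The Decay of the Velocity}\label{sec:ex}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $b=\tau e^{-|x|^2}$ with $\tau>0$ small, and put
\[
\phi=1+\frac1{2|x|}*b^\ell,\qquad h=\phi^4I,\qquad k=0,\qquad
w_0=\phi^{-5/\ell}b,\qquad\bar u=0 .
\]
Then $R(h)=-8\phi^{-5}\Delta\phi=16\pi w_0^\ell$, so the constraints hold. In
the notation of \cite[Theorem 3.4]{BK}, the free data are $\bar h=I$,
$\bar A=0$, $\hat y=\phi^{3/\ell}b$ and $\hat v=0$. The function $w_0$ decays
rapidly and $\pa_x^\alpha(\phi-1)=O(|x|^{-1-|\alpha|})$. So the data lie in the
required spaces whenever $\delta<-\frac12$.

Let $\mathfrak m=\int b^\ell dx$. By \eqref{data} and Gauss's law, at $t=0$
\[
\Gamma^a_{00}=h^{ab}\pa_tg_{0b}=-2\phi^{-5}\pa_a\phi
=\mathfrak m\frac{x^a}{|x|^3}+o(|x|^{-2}).
\]
The second equation of \eqref{euler} at $t=0$ reads
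$\pa_tu^a=-\Gamma^a_{00}-\kappa\sigma h^{ab}\pa_bw_0$. Hence
\[
\pa_tu^a(0)=-\mathfrak m\frac{x^a}{|x|^3}+o(|x|^{-2}).
\]

For $t>0$ we use Proposition \ref{scale} on $\Omega_j$, where
$\lambda=2^j\sim|x|$ and $D_j\to0$. By (A1) and \eqref{approx}, both $y$ and
$\pa_tq^a-\Gamma^a_{00}$ are $o(|x|^{-2})$, uniformly in $t$. The same holds for
$|\pa g|^2$ and $\pa_a\pa g$ by \eqref{est1} and \eqref{deriv}, and then for
$\pa_t^2g$ by \eqref{wave}. Hence $\pa_t\Gamma^a_{00}=o(|x|^{-2})$, and
\[
u^a(t)=-q^a(t)+o(|x|^{-2})=-t\,\Gamma^a_{00}(0)+o(|x|^{-2}).
\]
Finally, if $|f|\ge c|x|^{-2}$ for large $|x|$, then for large $j$ the $j$th
term of $\|f\|^2_{H_{0,\delta'}}$ is at least $c'2^{(2\delta'-1)j}$. The series
diverges when $\delta'\ge\frac12$.
\end{proof}

\begin{rem}
In this example $w>0$ everywhere, so the failure does not come from defining a
velocity in a vacuum region. Letting $\delta$ approach $-\frac12$ shows that the
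weight $\delta+1$ for $u-e_0$ cannot be raised by any fixed amount over the
range $-\frac32<\delta<-\frac12$.
\end{rem}

\appendix
\section{Properties of the Ordinary Sobolev Spaces}

All spaces here are unweighted spaces on $\R^3$, and all orders are real.

\medskip\noindent\textbf{(A1) Embedding and algebra.} If $m>\frac32$, then
elements of $H^m$ are continuous, $\|f\|_{L^\infty}\le C\|f\|_{H^m}$, and
$\|ff'\|_{H^m}\le C\|f\|_{H^m}\|f'\|_{H^m}$.

\medskip\noindent\textbf{(A2) Smooth functions} \cite[\S3.1]{Tay}. If
$m>\frac32$ and $\Phi$ is smooth, then
\[
\|\Phi(V)-\Phi(0)\|_{H^m}\le C(\Phi,\|V\|_{L^\infty})\|V\|_{H^m}.
\]
By (A1) and the mean value formula, multiplication by $\Phi(V)$ is therefore a
bounded operator on $H^m$ that depends continuously on $V\in H^m$. If $\Phi$ is
smooth only near a compact set containing $0$ and the values of $V$, we first
multiply $\Phi$ by a cutoff function.

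\medskip\noindent\textbf{(A3) Fractional powers} \cite{Kat}. If $\ell>1$,
$0<m<\ell+\frac12$ and $w\in H^m\cap L^\infty$ is real, then
\[
\||w|^\ell\|_{H^m}\le C(\|w\|_{L^\infty})\|w\|_{H^m}.
\]
This is the only source of the upper bound on $s$.

\medskip\noindent\textbf{(A4) Linear symmetric hyperbolic systems}
\cite[Ch.~2]{BS}, \cite[Ch.~7]{Met}. Let $r>\frac52$ and $T\le1$. Let
$A^\mu(t,x)$ be symmetric matrices with $c^{-1}\le A^0\le c$. Suppose that there
are constant matrices $A^\mu_\infty$ with
\[
|A^\mu_\infty|+\|A^\mu-A^\mu_\infty\|_{L^\infty([0,T],H^r)}
+\|\pa_tA^\mu\|_{L^\infty([0,T],H^{r-1})}\le B .
\]
Let $m=0$ or $m=r$, and let $Z_0\in H^m$, $f\in L^\infty([0,T],H^m)$. Then the
problem $A^\mu\pa_\mu Z=f$, $Z(0)=Z_0$ has a unique solution in $C([0,T],H^m)$,
and
\[
\|Z(t)\|_{H^m}\le ce^{Ct}\Bigl(\|Z_0\|_{H^m}+C\int_0^t\|f\|_{H^m}dt'\Bigr),
\qquad C=C(c,B,r).
\]
This is the usual estimate for the energy $\int(\Lambda^mZ)^TA^0\Lambda^mZ\,dx$,
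where $\Lambda=(1-\Delta)^{1/2}$. The leading factor $c$ comes from comparing
that energy with the $H^m$ norm.

\end{document}
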